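# THE GAUSS LINKING INTEGRAL by COUNTING RAYS

Claude

*Autonomous unpublished manuscript*

## on the 3-SPHERE and in HYPERBOLIC 3-SPACE

In this paper we give a short proof of the three linking formulas that DeTurck and Gluck (2005) found for the 3-sphere and hyperbolic 3-space.

Join each point of one curve to each point of the other by a geodesic, and prolong it. Counted with signs, the prolongations cover the space as many times as the curves link. This count is known to give one of the two spherical formulas.

We show that it also gives the hyperbolic formula, through the linear term in the volume $\pi\sinh 2R-2\pi R$ of a large ball. The remaining formula follows because the two spherical integrands differ by a mixed partial derivative. The proof solves no differential equation and involves no singular integral.

# ORGANIZATION

Part A states the results and describes the earlier proofs.

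Part B contains the whole proof of the linking formulas.

Part C is a supplement, not used in part B, which gives a short proof of the companion Biot-Savart formulas.

# A. STATEMENTS OF RESULTS

## 1. The three linking integrals.

Throughout, $M$ is the unit 3-sphere $S^3$ or hyperbolic 3-space $H^3$. We fix two smooth closed curves $K_1$ and $K_2$ in $M$, with parametrizations $x(s)$ and $y(t)$ and velocities $x'$ and $y'$. Each may cross itself, but they do not meet each other. Their linking number $\mathrm{Lk}$ is the signed number of times that $K_2$ crosses an oriented surface, possibly singular, whose boundary is $K_1$.

We write $\alpha$ for the distance between $x$ and $y$, and regard a function of $\alpha$ as a function of these two points. Parallel transport along the shortest geodesic from $x$ to $y$ is denoted $P_{yx}$. On the group $S^3$ of unit quaternions we also have left translation, $L_{yx^{-1}}v=yx^{-1}v$.

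**THEOREM 1 (DeTurck and Gluck). LINKING INTEGRALS.**

**(1)** *On $S^3$, with $\psi(\alpha)=(\pi-\alpha)\cot\alpha$,*

$$\mathrm{Lk}=\frac1{4\pi^2}\int_{K_1\times K_2}L_{yx^{-1}}x'\times y'\cdot\nabla_y\psi\;ds\,dt\;-\;\frac1{4\pi^2}\int_{K_1\times K_2}L_{yx^{-1}}x'\cdot y'\;ds\,dt .$$

**(2)** *On $S^3$, with $\varphi(\alpha)=(\pi-\alpha)\csc\alpha$,*

$$\mathrm{Lk}=\frac1{4\pi^2}\int_{K_1\times K_2}P_{yx}x'\times y'\cdot\nabla_y\varphi\;ds\,dt .$$

**(3)** *In $H^3$, with $\varphi(\alpha)=\operatorname{csch}\alpha$,*

$$\mathrm{Lk}=\frac1{4\pi}\int_{K_1\times K_2}P_{yx}x'\times y'\cdot\nabla_y\varphi\;ds\,dt .$$

**Comment.** Antipodal pairs are allowed. On $S^3$ the functions $\varphi$, $\psi$ and $(\pi-\alpha)^2$ are even analytic functions of $\pi-\alpha$, the distance from $-x$ to $y$. So they are smooth wherever $x\neq y$, and their gradients vanish at $y=-x$. In particular, the integrand of (2) extends continuously by zero to such pairs.

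## 2. Earlier routes to the linking integrals.

DeTurck and Gluck (2005) construct Biot-Savart operators, establish Ampère's law, and pass to the limit of currents in thin tubes. For formula (1) they first find the Green's operator on vector fields. For formulas (2) and (3) they compute with moving frames. They also remark, without details, that a modified degree argument works in $H^3$.

Kuperberg (2008) obtains invariant linking forms in both spaces by reducing homological invariance to a second order differential equation, and then selecting and normalizing a solution. He also derives formula (2) geometrically, by coning one curve to a random point of $S^3$. DeTurck and Gluck (2008) reach the same formula as the degree of a map from the join of the two curves. Shonkwiler and Vela-Vick (2011) deduce it from a linking integral in $R^4$, and Bechtluft-Sachs and Samiou (2023) from averaged homotopy operators.

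Our sections 5 and 6 combine Kuperberg's cone with the Jacobian computation from the join argument, and we claim no novelty for this proof of formula (2). The simplification lies in sections 7 and 8, which replace the separate proofs of formulas (3) and (1) by one short calculation each.

**Comments.**

- A uniformly random point of $H^3$ does not exist, and averaging over a large ball gives, in the limit, an integrand which depends on the center. We avoid this by reading off the second term of the expansion. That this term ignores the choice of cutoff is a familiar principle in volume renormalization; see Graham (2000).

- The identity in section 8 is implicit in the agreement of DeTurck and Gluck's two Biot-Savart formulas on $S^3$. We know of no earlier direct proof of it, and of no earlier proof of formula (1) which avoids the Green's operator. Their formulas for that operator are neither used nor reproved here.

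## 3. The three Biot-Savart integrals.

Put

$$f=-\frac{(\pi-\alpha)\csc\alpha}{4\pi^2},\qquad \varphi_0=f\cos\alpha\qquad\text{on }S^3,$$

$$f=-\frac{\operatorname{csch}\alpha}{4\pi},\qquad \varphi_0=f\cosh\alpha\qquad\text{in }H^3 .$$

Up to an additive constant, $\varphi_0$ is the fundamental solution of the Laplacian.

**THEOREM 2 (DeTurck and Gluck). BIOT-SAVART INTEGRALS.** *Let $V$ be a smooth vector field with compact support. Each formula below defines a smooth divergence-free field $BS(V)$, tending to zero at infinity in the case of $H^3$, such that*

$$\nabla\times BS(V)=V+\nabla_y\int_M V(x)\cdot\nabla_x\varphi_0\;dx .$$

**(1)** *On $S^3$, with $\varphi_1=-\alpha(2\pi-\alpha)/(16\pi^2)$ and $L=L_{yx^{-1}}$,*

$$BS(V)(y)=\int LV(x)\times\nabla_y\varphi_0\,dx-\frac1{4\pi^2}\int LV(x)\,dx+2\nabla_y\int LV(x)\cdot\nabla_y\varphi_1\,dx .$$

**(2), (3)** *On $S^3$ and in $H^3$ respectively,*

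$$BS(V)(y)=\int_M P_{yx}V(x)\times\nabla_y f\;dx .$$

# B. PROOFS OF THE LINKING FORMULAS

## 4. Geodesics in $S^3$ and $H^3$.

Let $(\kappa,\operatorname{sn},\operatorname{cs})$ mean $(1,\sin,\cos)$ on $S^3$ and $(-1,\sinh,\cosh)$ in $H^3$. Give $R^4$ the bilinear form

$$\langle p,q\rangle=p_0q_0+\kappa\,(p_1q_1+p_2q_2+p_3q_3).$$

Then $M$ is the set $\langle p,p\rangle=1$, with $p_0>0$ in the hyperbolic case, and $\langle x,y\rangle=\operatorname{cs}\alpha$. For tangent vectors at $p$ we have

$$u\cdot v=\kappa\langle u,v\rangle\qquad\text{and}\qquad u\times v\cdot w=\det(p,u,v,w).$$

If $y\ne\pm x$, the geodesic from $x$ through $y$ is the intersection of $M$ with the plane $\Pi$ spanned by $x$ and $y$. Its point at distance $r$ beyond $y$ is

$$F=b\,y-a\,x,\qquad a=\frac{\operatorname{sn}r}{\operatorname{sn}\alpha},\qquad b=\frac{\operatorname{sn}(r+\alpha)}{\operatorname{sn}\alpha}.\tag{4.1}$$

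Its velocity at $r=0$ is $\nabla_y\alpha=(y\operatorname{cs}\alpha-x)/\operatorname{sn}\alpha$.

Parallel transport along this geodesic fixes the vectors orthogonal to $\Pi$ and carries velocity to velocity, so $P_{yx}v-v\in\Pi$. Hence

$$P_{yx}x'\times y'\cdot\nabla_y\alpha=-\frac{\det(y,x',y',x)}{\operatorname{sn}\alpha}=-\frac{D}{\operatorname{sn}\alpha},\qquad\text{where } D=\det(x,x',y,y').\tag{4.2}$$

## 5. The Counting Lemma.

The *ray* belonging to $(s,t)$ is the part of the geodesic (4.1) on which $a$ and $b$ are both positive. It is given by $0<r<\pi-\alpha$ on $S^3$, and by $0<r<\infty$ in $H^3$. An antipodal pair has no ray and contributes zero below.

**COUNTING LEMMA.** *If $B$ is all of $S^3$, or a ball in $H^3$, then*

$$\mathrm{Lk}\cdot\operatorname{vol}B=\int_{K_1\times K_2}\frac{D}{\operatorname{sn}^3\alpha}\left(\int\operatorname{sn}r\,\operatorname{sn}(r+\alpha)\,dr\right)ds\,dt ,$$

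*where the inner integral runs over the part of the ray lying in $B$.*

**Proof.** Together the rays form a smooth map $F(r,s,t)$ from an open 3-manifold to $M$.

***Step 1. The Jacobian.*** Since $F_{rr}=-\kappa F$, the bivector $F\wedge F_r$ is independent of $r$. At $r=0$ it equals $x\wedge y/\operatorname{sn}\alpha$. Modulo $\Pi$ we have $F_s\equiv-ax'$ and $F_t\equiv by'$. So the Jacobian of $F$ is

$$J=\det(F,F_r,F_s,F_t)=ab\,D/\operatorname{sn}\alpha ,$$

which is the integrand in the lemma.

Both $r$ and $J$ are bounded on $F^{-1}(B)$. Indeed, $|D|/\operatorname{sn}\alpha\le|x'||y'|$ by (4.2), the distance $\alpha$ stays away from zero, and on $S^3$ we have $a,b\le1$ when $\alpha\ge\pi/2$.

***Step 2. The count.*** By Sard's theorem, almost every $p\in M$ is a regular value of $F$ lying on none of the curves $\pm K_1,\pm K_2$. Fix such a $p$. The geodesic cone from $p$ to $K_1$ is the radial projection to $M$ of

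$$(\mu,s)\mapsto p+\mu\,x(s),\qquad 0\le\mu\le\infty .$$

Oriented by $(\mu,s)$, it is a singular disk with boundary $K_1$.

The curve $K_2$ misses the vertex and the boundary of this disk. So it meets the disk exactly when

$$p+\mu\,x(s)=\nu\,y(t)\qquad\text{with }\mu,\nu>0 .$$

Here $y\neq\pm x$, because $p\ne\pm y$. By (4.1), the equation says precisely that $p$ lies on the ray of $(s,t)$. Thus the intersections correspond one-to-one to the points of $F^{-1}(p)$.

The sign of an intersection is that of $\det(y,x,\mu x',y')=\mu D$. This is the sign of $J$, which is nonzero because $p$ is regular. So all the intersections are transverse, and

$$\sum_{F^{-1}(p)}\operatorname{sign}J=\mathrm{Lk}.$$

***Step 3. Integration.*** The change of variables formula with multiplicities (Federer 1969, 3.2.5) says that, for a smooth map whose Jacobian is integrable on $F^{-1}(B)$,

$$\int_{F^{-1}(B)}J\;dr\,ds\,dt=\int_B\Big(\sum_{F^{-1}(p)}\operatorname{sign}J\Big)\,dp .$$

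With Steps 1 and 2, this is the lemma. ∎

## 6. Proof of Theorem 1, formula (2).

Take $B=S^3$, of volume $2\pi^2$. The inner integral in the lemma is

$$\int_0^{\pi-\alpha}\sin r\,\sin(r+\alpha)\,dr=\tfrac12\big(\sin\alpha+(\pi-\alpha)\cos\alpha\big)=-\tfrac12\,\varphi'(\alpha)\sin^2\alpha .$$

Therefore

$$4\pi^2\,\mathrm{Lk}=-\int_{K_1\times K_2}\varphi'(\alpha)\,\frac{D}{\sin\alpha}\;ds\,dt ,$$

and by (4.2) this is formula (2). ∎

## 7. Proof of Theorem 1, formula (3).

Take for $B$ the ball $p_0\le\cosh R$, of radius $R$ and volume $\pi\sinh2R-2\pi R$. We let $R\to\infty$. By compactness, each $O(1)$ below is uniform in $s$ and $t$.

Once $K_2$ lies inside the convex set $B$, each ray meets $B$ in an interval $0<r\le T$. The triangle inequality gives

$$T=R+O(1).$$

By (4.1), the zeroth coordinate of $F$ has the form $Ae^r+Ce^{-r}$, with $A$ and $C$ continuous in $(s,t)$. This coordinate is at least 1 for all $r$, so $A>0$. Squaring the equation $Ae^T+Ce^{-T}=\cosh R$ gives

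$$e^{2T}=\frac{e^{2R}}{4A^2}+O(1).$$

So the inner integral in the lemma is

$$\begin{aligned}\int_0^T\sinh r\,\sinh(r+\alpha)\,dr&=\frac{\sinh(2T+\alpha)-\sinh\alpha}{4}-\frac T2\cosh\alpha\\[2pt]&=\frac{e^{\alpha}}{32A^2}\,e^{2R}-\frac R2\cosh\alpha+O(1).\end{aligned}$$

The lemma now reads

$$\mathrm{Lk}\cdot\Big(\frac\pi2e^{2R}-2\pi R\Big)=c\,e^{2R}-\frac R2\int_{K_1\times K_2}\frac{D\cosh\alpha}{\sinh^3\alpha}\,ds\,dt+O(1),$$

with $c$ independent of $R$. A linear combination of $e^{2R}$ and $R$ is bounded only if both coefficients vanish. Comparing the coefficients of $R$, we get

$$\mathrm{Lk}=\frac1{4\pi}\int_{K_1\times K_2}\frac{D\cosh\alpha}{\sinh^3\alpha}\,ds\,dt .$$

Since $(\operatorname{csch}\alpha)'=-\cosh\alpha/\sinh^2\alpha$, by (4.2) this is formula (3). ∎

## 8. Proof of Theorem 1, formula (1).

Write $L=L_{yx^{-1}}$ and $P=P_{yx}$. We claim that on $S^3$,

$$Lx'\times y'\cdot\nabla_y\psi-Lx'\cdot y'\;=\;Px'\times y'\cdot\nabla_y\varphi+\frac{\partial^2}{\partial s\,\partial t}\,\frac{(\pi-\alpha)^2}{2}.\tag{8.1}$$

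The function $(\pi-\alpha)^2$ is smooth on the torus $K_1\times K_2$, so the last term integrates to zero. Thus (8.1) turns formula (2) into formula (1).

Both sides of (8.1) are continuous functions of $(x,x',y,y')$ for $x\ne y$, so we may assume $y\ne-x$. The rotations $q\mapsto gqh$ of $S^3$, with $g$ and $h$ unit quaternions, send $Lx'=yx^{-1}x'$ to $g(Lx')h$, and hence preserve every term. So we may also assume, at the point being checked, that $y=1$ and $x=e^{-i\alpha}$.

Then $\nabla_y\alpha=i$ and $\nabla_x\alpha=-ix$. Hence, for some complex numbers $z$ and $w$,

$$x'=-\alpha_s\,ix+zj,\qquad y'=\alpha_t\,i+wj,$$

$$Px'=-\alpha_s\,i+zj,\qquad Lx'=-\alpha_s\,i+e^{i\alpha}zj .\tag{8.2}$$

Put $\zeta=\bar zw$, so that $zj\cdot wj=\operatorname{Re}\zeta$ and $zj\times wj\cdot i=\operatorname{Im}\zeta$. From $\psi'=-\cot\alpha-(\pi-\alpha)\csc^2\alpha$ we get

$$\psi'\cos\alpha-\sin\alpha=\varphi'\qquad\text{and}\qquad\psi'\sin\alpha+\cos\alpha=-\varphi .$$

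So the left side of (8.1) is

$$\psi'\operatorname{Im}(e^{-i\alpha}\zeta)-\operatorname{Re}(e^{-i\alpha}\zeta)+\alpha_s\alpha_t\;=\;\varphi'\operatorname{Im}\zeta+\varphi\operatorname{Re}\zeta+\alpha_s\alpha_t .$$

The term $\varphi'\operatorname{Im}\zeta$ is $Px'\times y'\cdot\nabla_y\varphi$. For the other two terms, differentiate $\cos\alpha=\langle x,y\rangle$ in $s$ and $t$:

$$-\alpha_s\alpha_t\cos\alpha-\alpha_{st}\sin\alpha=\langle x',y'\rangle=-\alpha_s\alpha_t\cos\alpha+\operatorname{Re}\zeta .$$

Thus $\operatorname{Re}\zeta=-\alpha_{st}\sin\alpha$, and

$$\varphi\operatorname{Re}\zeta+\alpha_s\alpha_t=-(\pi-\alpha)\,\alpha_{st}+\alpha_s\alpha_t=\frac{\partial^2}{\partial s\,\partial t}\,\frac{(\pi-\alpha)^2}{2}.$$

This proves (8.1), and with it all of Theorem 1. ∎

# C. PROOFS OF THE BIOT-SAVART FORMULAS

## 9. Proof of Theorem 2, formulas (2) and (3).

We follow DeTurck and Gluck in computing the curl of the integrand. Their Key Lemma, which does this, is rederived here without moving frames.

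Fix $x$ and $v\in T_xM$, and let $\ell(y)=\kappa\langle v,y\rangle$. Derivatives are in $y$ unless marked otherwise. The gradient $\nabla\ell=v-\langle v,y\rangle y$ differs from $P_{yx}v$ by a tangent vector in $\Pi$, that is, by a multiple of $\nabla\alpha$. So

$$P_{yx}v\times\nabla f=\nabla\ell\times\nabla f ,$$

and a cross product of gradients is divergence-free.

For gradient fields $X$ and $Y$, the product rule for the curl reads

$$\nabla\times(X\times Y)=(\nabla\cdot Y)X-(\nabla\cdot X)Y+2\nabla_YX-\nabla(X\cdot Y).$$

Along unit speed geodesics $\ell''=-\kappa\ell$, so the Hessian of $\ell$ is $-\kappa\ell$ times the metric. Therefore

$$\nabla\times(\nabla\ell\times\nabla f)=(\Delta f-\kappa f)\,\nabla\ell+\nabla\big(\kappa\ell f-\nabla\ell\cdot\nabla f\big).$$

These identities for divergence and curl are linear in $f$ with smooth coefficients, so they hold for distributions.

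For $y\neq\pm x$ we have $\Delta f-\kappa f=(f\operatorname{sn}\alpha)''/\operatorname{sn}\alpha=0$. The only singularity of $f$ is the pole $-1/(4\pi\alpha)$ at $x$, so $\Delta f-\kappa f=\delta_x$.

Next, $\ell=-(v\cdot\nabla_x\alpha)\operatorname{sn}\alpha$, and the first factor is constant along geodesics leaving $x$. Hence

$$\kappa\ell f-\nabla\ell\cdot\nabla f=(v\cdot\nabla_x\alpha)\,(f\operatorname{cs}\alpha)'=v\cdot\nabla_x\varphi_0 .$$

Altogether,

$$\nabla\times(P_{yx}v\times\nabla f)=v\,\delta_x+\nabla(v\cdot\nabla_x\varphi_0).$$

Setting $v=V(x)$ and integrating over $x$ gives the required divergence and curl.

The kernels $\nabla f$ and $\nabla_x\varphi_0$ are $O(\alpha^{-2})$, hence locally integrable. The resulting integrals are smooth in $y$: substitute $x=g_y(\tilde x)$, where $g_y$ is a smooth local family of isometries taking a fixed point to $y$, and the singular factor no longer depends on $y$. Decay in $H^3$ follows from $f'(\alpha)\to0$. ∎

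## 10. Proof of Theorem 2, formula (1).

In (8.1), put $x'=v$ and let $y'$ be arbitrary. We have

$$\psi=-4\pi^2\varphi_0,\qquad \varphi=-4\pi^2f,\qquad \tfrac12(\pi-\alpha)^2=\tfrac12\pi^2+8\pi^2\varphi_1,$$

and $v\cdot\nabla_x\alpha=-Lv\cdot\nabla_y\alpha$ by (8.2). After division by $4\pi^2$, the identity becomes

$$Lv\times\nabla_y\varphi_0-\frac1{4\pi^2}Lv+2\nabla_y\big(Lv\cdot\nabla_y\varphi_1\big)=Pv\times\nabla_yf .$$

Set $v=V(x)$ and integrate over $x$. The function $Lv\cdot\nabla_y\varphi_1$ is bounded and its gradient is $O(1/\alpha)$, so the outer gradient may be taken outside the integral. Thus formulas (1) and (2) define the same field. ∎
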